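# The Possible Area Spectra in Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area of a surface is the largest flux of the triad through a field of internal unit vectors. Krasnov showed that, for classical unit vectors, this maximum has the equidistant spectrum $\sum_p j_p$ in loop quantum gravity. We allow the vectors to be quantum and find all area operators that the maximization can produce. A puncture of spin $j$ contributes $f(j)$, and a function with $f(j)/j\to1$ occurs if and only if $f(j)/j$ is nonincreasing and $f(j)/(j+1)$ is nondecreasing. The family runs from $j$ to $j+1$ and contains both $\sqrt{j(j+1)}$ and $j+1/2$. We then prove that any excess over Krasnov's value requires entanglement between the punctures and the vectors, and that reaching the usual value requires maximal entanglement. If the vectors vary in a Lipschitz way along the surface, the excess is at most of the order of the square root of the area, and this order is attained.

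---

Loop quantum gravity assigns a discrete spectrum to the area of a surface $S$. Suppose that the edges of a spin network cross $S$ transversally at punctures $p$ and carry spins $j_p$. In units where $8\pi\gamma\ell_P^2=1$, the usual area operator [1] has the eigenvalues

$$A_S=\sum_p\sqrt{j_p(j_p+1)} .\tag{1}$$

Krasnov [2] obtained a second operator by taking the largest eigenvalue of the flux along a fixed internal unit vector $r^i$. Its eigenvalues are

$$\tilde A_S=\sum_p j_p .\tag{2}$$

He proposed, as a heuristic picture, that (1) is the area of a fluctuating surface and (2) that of a surface held still.

Other proposals followed. Alekseev, Polychronakos and Smedbäck [3] argued for $j+1/2$ per puncture. Barbero, Lewandowski and Villaseñor [4] built an equidistant horizon area from the flux along an unquantized $r^i$, and Freidel and Livine [5] used (2) in their description of intertwiners. See [6] for a review. To our knowledge, it has not been determined which spectra the extremization can give, or what physically separates them.

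In this note we settle both questions. We replace $r^i$ by a triple of operators $R^i$, which we call a *normal*, and denote the resulting flux by $\Phi$. The results are as follows; precise definitions come next.

**(i)** *Maximizing $\Phi$ gives a gauge-invariant operator with eigenvalues $\sum_p f(j_p)$. A function $f$ on $j=\frac12,1,\frac32,\dots$ with $f(j)/j\to1$ arises in this way if and only if*

$$\frac{f(j)}{j}\ \text{ is nonincreasing},\qquad \frac{f(j)}{j+1}\ \text{ is nondecreasing}.\tag{3}$$

*In particular $j\le f(j)\le j+1$. Commuting normals give (2), and normals restricted only by $R^2\le1$ give (1).*

**(ii)** *Let $\mathcal E$ be the entanglement of formation between the punctures and the normals. If $R_p^2\le1$ at every puncture, then in every state*

$$\langle\Phi\rangle\le\sqrt{\tilde A_S(\tilde A_S+2\mathcal E)}\le\tilde A_S+\mathcal E ,\tag{4}$$

*and $\langle\Phi\rangle=A_S$ forces $\mathcal E=\sum_p\ln(2j_p+1)$. For every normalization of the normals that has the correct large-spin limit,*

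$$\langle\Phi\rangle\le\tilde A_S+2\sqrt{\tilde A_S\,\mathcal E}.\tag{5}$$

**(iii)** *For every such normalization, if the normal field is Lipschitz with constant $L$ in an auxiliary metric on $S$, then*

$$\Phi\le\tilde A_S+1+\sqrt2\,\kappa L\sqrt{\tilde A_S},\tag{6}$$

*where $\kappa$ depends only on $S$ and that metric. For evenly spread punctures and large $\tilde A_S$, an excess of order $L\sqrt{\tilde A_S}$ is attained with $R^2=1$.*

We start from the construction in [2]; conventions are collected in the Appendix. Classically the area is the maximum of $\int_S\tilde E^{3i}r_i$ over fields of unit vectors. On a spin network this integral becomes $\sum_pX_p\cdot r(p)$, where $X_p$ is the angular momentum acting on the spin space $V_{j_p}$.

Now let a normal be any triple $R=(R^1,R^2,R^3)$ of Hermitian operators on a finite-dimensional Hilbert space $\mathcal K$. Unit length can be imposed on such a triple in many inequivalent ways, and we allow all of them. A *normalization* is any nonempty collection $\mathcal W$ of normals, on spaces of any finite dimension. We do not distinguish $R$ from its unitary conjugates or from $R\otimes1$.

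Choose for each puncture some $R_p\in\mathcal W$, all on one space $\mathcal K$. Normals at different punctures need not commute. Writing $\lambda$ for the largest eigenvalue and $X^{(j)}$ for the spin-$j$ matrices, set

$$\Phi=\sum_pX_p\cdot R_p,\qquad f(j)=\sup_{R\in\mathcal W}\lambda\big(X^{(j)}\cdot R\big).\tag{7}$$

Subadditivity of $\lambda$ gives $\lambda(\Phi)\le\sum_pf(j_p)$. Placing the $R_p$ on separate tensor factors of $\mathcal K$ shows that this bound is the supremum of $\lambda(\Phi)$.

The area operator associated with $\mathcal W$ is multiplication by $\sum_pf(j_p)$ on each sector of fixed punctures and spins. It is the smallest gauge-invariant operator $B$ such that $\Phi\le B\otimes1$ for all choices of the $R_p$. Indeed, gauge rotations at the punctures act irreducibly on $\bigotimes_pV_{j_p}$, so an invariant $B$ acts trivially on that factor. The inequality then says exactly that $B\ge\lambda(\Phi)$ in each sector.

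We now prove (i). For a normal $R$ put

$$\mu(j)=\lambda\big(X^{(j)}\cdot R\big),\qquad w(R)=\max_{|n|=1}\lambda(n\cdot R),$$

where $n$ runs over ordinary unit vectors. Let $|n\rangle$ be the coherent state with $(n\cdot X^{(j)})|n\rangle=j|n\rangle$. Product states $|n\rangle\otimes\phi$ show that $\mu(j)\ge jw(R)$. For an upper bound we use the standard identities [7]

$$(2j+1)\int\frac{dn}{4\pi}\,|n\rangle\langle n|=1,\qquad (2j+1)\int\frac{dn}{4\pi}\,n^i\,|n\rangle\langle n|=\frac{X^{(j)i}}{j+1}.$$

They express $X^{(j)}\cdot R$ as $j+1$ times an average of $|n\rangle\langle n|\otimes(n\cdot R)$ over a resolution of the identity. Hence

$$j\,w(R)\le\mu(j)\le(j+1)\,w(R).\tag{8}$$

So $f(j)/j\to1$ holds exactly when $\sup_{R\in\mathcal W}w(R)=1$. We call such a normalization *admissible*.

Next let $s=j\pm\frac12$ be positive, and compress $X^{(j)}\otimes1$ to the subspace $V_s\subset V_j\otimes V_{1/2}$. By the Wigner–Eckart theorem the result is $c\,X^{(s)}$. Contracting with the total angular momentum gives

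$$c=\frac{s(s+1)+j(j+1)-\frac34}{2s(s+1)}=\begin{cases}j/s,& s=j+\frac12,\\[2pt] (j+1)/(s+1),& s=j-\frac12.\end{cases}$$

Compression cannot raise the largest eigenvalue, so $c\,\mu(s)\le\mu(j)$. The first case says that $\mu(j)/j$ is nonincreasing, and the second that $\mu(j)/(j+1)$ is nondecreasing. Both properties survive the supremum over $\mathcal W$, which proves that (3) is necessary.

Conversely, suppose that $f$ satisfies (3) and $f(j)/j\to1$. Both ratios in (3) tend to 1, so $j\le f(j)\le j+1$. Let $Y^{(s)}$ be the spin-$s$ matrices on $\mathcal K=V_s$. Take $\mathcal W$ to consist of the classical unit vectors and the normals

$$R^{(s)}=-\frac{f(s)}{s(s+1)}\,Y^{(s)},\qquad s=\tfrac12,1,\dots\tag{9}$$

This normalization is admissible, because $w(R^{(s)})=f(s)/(s+1)\le1$.

The operator $-X^{(j)}\cdot Y^{(s)}$ is largest on the subspace of total spin $|j-s|$. There it equals $s(j+1)$ if $s\le j$, and $j(s+1)$ if $s\ge j$. Therefore

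$$\lambda\big(X^{(j)}\cdot R^{(s)}\big)=\begin{cases}(j+1)\,f(s)/(s+1),& s\le j,\\[2pt] j\,f(s)/s,& s\ge j.\end{cases}$$

By (3) this is at most $f(j)$, with equality at $s=j$. The classical vectors give $j\le f(j)$. So $\mathcal W$ produces exactly $f$.

It remains to identify the two named cases. If the components of every normal in an admissible $\mathcal W$ commute, we can diagonalize them together, and $f(j)=j$. If $\mathcal W$ is defined by $R^2\le1$, the Cauchy–Schwarz inequality gives

$$\langle X\cdot R\rangle\le\sqrt{\langle X^2\rangle\langle R^2\rangle}\le\sqrt{j(j+1)}.\tag{10}$$

Equality holds for $R=-Y^{(j)}/\sqrt{j(j+1)}$ in the singlet state. This completes the proof of (i).

Krasnov's operator is therefore the smallest member of the family. The largest is $\sum_p(j_p+1)$, which results from imposing only $w(R)\le1$. A shifted spectrum $f(j)=j+b$ occurs exactly when $0\le b\le1$, which includes the proposal of [3]. The map $f\mapsto j(j+1)/f$ preserves (3) and exchanges the two extremes, and its only fixed point is the usual spectrum.

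Two ingredients of this argument are known in other settings. The constants $c$ are the optimal factors for changing spin polarization by a rotationally covariant channel, found by Cîrstoiu, Korzekwa and Jennings [8]. The many meanings of unit length for a triple of operators are studied in the theory of matrix convex sets [9].

We turn to what separates the members of the family. Fix the spins and consider any state on $\big(\bigotimes_pV_{j_p}\big)\otimes\mathcal K$. For a pure state, $\mathcal E$ is the von Neumann entropy $H$ of its restriction to $\mathcal K$. For a mixed state it is the least average of that entropy over decompositions into pure states [10].

It is convenient to realize each $V_{j_p}$ as the symmetric subspace of $2j_p$ qubits and to give all of them the normal $R_p$. There are then $N=2\tilde A_S$ qubits, and $\Phi$ is the restriction to an invariant subspace of

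$$\tfrac12\sum_{a=1}^N\sigma_a\cdot R_a .\tag{11}$$

Upper bounds for (11) therefore hold for arbitrary spins.

Consider first one qubit together with $\mathcal K$, in any state, and let $\rho$ be the restriction to $\mathcal K$. Choose the axes so that $\langle\sigma^1\rangle=\langle\sigma^2\rangle=0$. For $i=1,2$, a measurement of $\sigma^i$ has equally likely outcomes $y=\pm1$ and leaves $\mathcal K$ in states $\rho^{(i)}_y$. Put

$$\chi_i=H(\rho)-\tfrac12\sum_yH\big(\rho^{(i)}_y\big),\qquad\chi=\max(\chi_1,\chi_2).$$

We claim that every Hermitian $T$ on $\mathcal K$ satisfies

$$\langle2\sigma^i\otimes T-T^2\rangle\le2\chi,\qquad i=1,2.\tag{12}$$

To see this, measure $T$ as well, with outcome $z$, and let $m(z)$ be the conditional mean of $y$. The left side of (12) is $\mathbb E(2mz-z^2)\le\mathbb E\,m^2$. The mutual information $I(y:z)$ is the average relative entropy of a sign with mean $m$ with respect to a fair sign. Pinsker's inequality makes it at least $\frac12\mathbb E\,m^2$. Holevo's bound [11] says that $I(y:z)\le\chi_i$ for every measurement on $\mathcal K$. This proves (12).

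For the third component we have $2\sigma^3R^3-(R^3)^2=1-(\sigma^3-R^3)^2\le1$. Adding the three components, we find for an arbitrary normal

$$\langle2\sigma\cdot R-R^2\rangle\le1+4\chi.\tag{13}$$

If $w(R)\le1$, each component of $R$ has norm at most 1. Using (12) with $T=tR^i$ and $t>0$ then gives

$$\langle\sigma\cdot R\rangle\le1+t+2\chi/t.\tag{14}$$

To pass to many qubits, suppose that each operator $F_a$ acts on qubit $a$ and $\mathcal K$, and obeys $\langle F_a\rangle\le\alpha+\beta\chi$ in every state, with $\beta\ge0$. Then

$$\sum_{a=1}^N\langle F_a\rangle\le N\alpha+\beta H(\rho).\tag{15}$$

The proof is by induction, the case $N=0$ being $H\ge0$. Measure qubit $N$ along the axis that attains its $\chi$. This does not change the averaged expectations of $F_1,\dots,F_{N-1}$, and it lowers the average entropy of $\mathcal K$ to $H(\rho)-\chi$. The induction hypothesis, applied to each outcome, bounds the first $N-1$ terms by $(N-1)\alpha+\beta(H(\rho)-\chi)$. Adding the last term gives (15). Conditioning on measured subsystems in this way is a familiar device in monogamy arguments [12].

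The left side of (15) is linear in the state. Applying (15) to each member of an optimal pure-state decomposition, we may therefore replace $H(\rho)$ by $\mathcal E$.

Now assume $R_a^2\le1$, and use (13) and (15) with $R_a$ replaced by $tR_a$ for real $t$. The result is

$$4t\langle\Phi\rangle-t^2N\le N+4\mathcal E.$$

The choice $t=2\langle\Phi\rangle/N$ gives $\langle\Phi\rangle^2\le N^2/4+N\mathcal E$, which is (4). For a general admissible normalization, (14) and (15) give $2\langle\Phi\rangle\le N+Nt+2\mathcal E/t$. Minimizing over $t>0$ gives (5).

For the remaining assertion of (ii), let $R_p^2\le1$ and let a pure state $\Psi$ have $\langle\Phi\rangle=A_S$. Equality holds in (10) at each puncture, so

$$X_p^i\Psi=\sqrt{j_p(j_p+1)}\,R_p^i\Psi .$$

Every operator $B$ on $\bigotimes_pV_{j_p}$ commutes with $R_p^i$. It follows that $\langle BX_p^i\rangle=\langle X_p^iB\rangle$. The reduced state of the punctures thus commutes with all $X_p^i$, and by Schur's lemma it is maximally mixed. Its entropy is $\sum_p\ln(2j_p+1)$. If a mixed state attains $A_S$, so does each of its pure components, and the same conclusion follows. This proves (ii).

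The linear dependence on $\mathcal E$ in (4) cannot be improved. Let $k$ punctures of spin $\frac12$ saturate (10), and align all the others with classical normals. Then

$$\mathcal E=k\ln2,\qquad\langle\Phi\rangle-\tilde A_S=\tfrac12(\sqrt3-1)k\approx0.53\,\mathcal E .$$

If all punctures are of the first kind, then $\langle\Phi\rangle^2=\tilde A_S(\tilde A_S+\mathcal E/\ln2)$. The best coefficient of $\mathcal E$ under the square root in (4) therefore lies between $1/\ln2$ and $2$. We have not determined it.

The state that attains (1) has a simple meaning for a surface in the interior of space. Cut each edge at $S$ and take $Y_p$ to be the angular momentum of the half-edge on the far side. Gauge invariance puts the two halves in a singlet, so $-Y_p/\sqrt{j_p(j_p+1)}$ is an optimal normal. The usual area is thus the flux through a normal supplied by the geometry across the surface. The entropy that (ii) requires is precisely the entanglement entropy of a spin network computed by Donnelly [13].

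Such normals fluctuate independently from one puncture to the next. We now show that without this roughness every admissible normalization returns (2) at leading order. Measure differences of normals by the norm $\|D\|=\|D^2\|_{\rm op}^{1/2}$. We first prove that a group of punctures with total spin $J=\sum j_p$ satisfies

$$\sum_pX_p\cdot R_p\le J+1+\frac1{2J}\sum_{p,q}j_pj_q\,\|R_p-R_q\|^2\tag{16}$$

whenever all $w(R_p)\le1$.

Pass to $N=2J$ qubits as in (11). Put $s_a=\sigma_a/2$, $Z=\sum_as_a$ and $\bar R=N^{-1}\sum_aR_a$. Define the total spin operator $\hat J$ by $Z^2=\hat J(\hat J+1)$. We have the identity

$$\sum_as_a\cdot R_a=Z\cdot\bar R+\frac1N\sum_{a<b}(s_a-s_b)\cdot(R_a-R_b).\tag{17}$$

Since $w(\bar R)\le1$, inequality (8) gives $Z\cdot\bar R\le\hat J+1$.

For one pair write $W=s_a-s_b$ and $D=R_a-R_b$, and let $P_{ab}=\frac14-s_a\cdot s_b$ be the projector on the singlet. Each $W^i$ is odd under exchange of the two qubits, so $W^i=W^iP_{ab}+P_{ab}W^i$. Also $P_{ab}W^iW^kP_{ab}=\delta^{ik}P_{ab}$. Hence $W\cdot D=Q+Q^\dagger$, where $Q=(W\cdot D)P_{ab}$ obeys $Q^\dagger Q=P_{ab}\otimes D^2$. In any unit vector,

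$$\langle W\cdot D\rangle\le2\|D\|\,\langle P_{ab}\rangle^{1/2}\le2\langle P_{ab}\rangle+\tfrac12\|D\|^2 .$$

Expanding $Z^2$ gives $2\sum_{a<b}P_{ab}=J(J+1)-\hat J(\hat J+1)$. Every eigenvalue of $\hat J$ is either $J$ or at most $J-1$, so

$$\frac2N\sum_{a<b}P_{ab}=\frac{(J-\hat J)(J+\hat J+1)}{2J}\le J-\hat J .$$

On inserting these bounds in (17), the terms in $\hat J$ cancel. What remains is $J+1+(2N)^{-1}\sum_{a<b}\|R_a-R_b\|^2$, which is (16).

Let $S$ be compact and connected, with an auxiliary Riemannian distance $d$. There is a constant $\kappa$ such that, for every integer $M\ge1$, $S$ can be cut into at most $M$ pieces of diameter at most $\kappa/\sqrt M$. Suppose that in some gauge

$$\|R(x)-R(y)\|\le L\,d(x,y).$$

Summing (16) over the pieces gives

$$\Phi\le\tilde A_S+M+\frac{\kappa^2L^2\tilde A_S}{2M}.$$

Taking for $M$ the least integer greater than $\kappa L\sqrt{\tilde A_S/2}$ proves (6). Nothing has been assumed about the positions or the spins of the punctures.

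To show that the order of the correction is attained, fix $L>0$ and constants $0<c_1\le c_2$, and put

$$\delta=(4c_2L^2\tilde A_S)^{-1/4}.$$

We call the punctures evenly spread if every disc of radius $\varrho\in[\delta/2,\delta]$ carries total spin between $c_1\varrho^2\tilde A_S$ and $c_2\varrho^2\tilde A_S$. For large $\tilde A_S$ there are at least $c_3/\delta^2$ points $x_m$ at mutual distances at least $2\delta$, where $c_3>0$ depends only on $S$ and its metric.

Give each $x_m$ its own auxiliary qubit, with Pauli matrices $\tau_m$. In the disc of radius $\delta$ about $x_m$ set

$$R(x)=\Big(u\,\tau^1_m,\ u\,\tau^2_m,\ \sqrt{1-2u^2}\Big),\qquad u(x)=\tfrac L2\big(\delta-d(x,x_m)\big).\tag{18}$$

Outside the discs set $R=(0,0,1)$. Then $R^2=1$ everywhere, and $u^2\le\frac18$ once $\tilde A_S$ is large. Within a disc, $\|R(x)-R(y)\|\le2|u(x)-u(y)|$. The field is continuous across the edges of the discs and $d$ is a length metric, so the Lipschitz constant is at most $L$.

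Different discs act on different tensor factors, so their largest eigenvalues add. In one disc let $J=\sum j_p$ and $\beta^2=2\sum j_pu_p^2$. Even spreading and the choice of $\delta$ give

$$\frac{c_1}{128\,c_2}\le\beta^2\le\frac18 .$$

Let $\Omega$ be the state with $X_p^3=j_p$ at every puncture in the disc, and consider the orthonormal vectors

$$\Omega\otimes|\tau^3=-1\rangle,\qquad\beta^{-1}\sum_pu_p\,(X_p^1-iX_p^2)\,\Omega\otimes|\tau^3=+1\rangle .$$

The flux has off-diagonal element $\beta$ between them. Its first diagonal element is $E_0=\sum j_p\sqrt{1-2u_p^2}$, and its second is at least $E_0-1$. The inequality $\sqrt{1-x}\ge1-x/2-x^2/2$ on $[0,1]$ gives $E_0\ge J-\frac58\beta^2$. The largest eigenvalue in the disc is therefore at least

$$E_0+\tfrac12\big(\sqrt{1+4\beta^2}-1\big)\ge E_0+\beta^2-\beta^4\ge J+\tfrac14\beta^2 .$$

Punctures outside the discs contribute $j_p$ each. Summing over the discs,

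$$\lambda(\Phi)\ge\tilde A_S+\frac{c_1c_3}{256\sqrt{c_2}}\,L\sqrt{\tilde A_S},$$

which completes the proof of (iii).

These results give the picture of [2] a precise form. Both (1) and (2) are maximal fluxes, and what fluctuates in (1) is the normal. For the flux to exceed (2) by a fixed fraction of a large area, the normal must have entanglement with the punctures proportional to that area. It must also fail every fixed Lipschitz bound.

We close with two remarks on black holes. In the horizon theory of [14] the vector $r^i$ is a classical boundary datum, and this was the reason given in [2] for using (2). By (ii) and (iii), that choice is stable when $r^i$ is quantized. The relative excess over (2) tends to zero at large area if the normal is either Lipschitz with a fixed constant or has $\mathcal E=o(\tilde A_S)$.

The second remark concerns the Chern–Simons level. Its integrality selects horizon areas that are multiples of $4\pi\gamma\ell_P^2$ [4], that is, half-integers in our units. We can list the members of the family for which every $f(j)$ has this form. Write $f(j)=j+b_j$ with $b_j\in\{0,\frac12,1\}$. Condition (3) reads

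$$b_{j+1/2}\le\frac{2j+1}{2j}\,b_j,\qquad1-b_{j+1/2}\le\frac{2j+3}{2j+2}\,(1-b_j).$$

Thus the values $0$ and $1$ persist once they occur. The value $\frac12$ can never drop to $0$, and it can rise to $1$ only between $j=\frac12$ and $j=1$. Exactly four spectra remain:

$$f(j)=j,\qquad j+\tfrac12,\qquad j+1,\qquad\min(2j,\,j+1).$$

## Appendix: Conventions

The surface is given locally by $x^3=0$, and $\tilde E^{ai}$ is the densitized triad. Here $\gamma$ is the Immirzi parameter and $\ell_P^2=G\hbar$. As in [2], all intersections are transversal and the flux at a puncture is an angular momentum,

$$[X_p^i,X_q^k]=i\,\delta_{pq}\,\varepsilon^{ikl}X_p^l .$$

This describes a boundary of space, or one side of an interior surface along which the edges have been cut. The state space is a direct sum, over punctures and spins, of spaces $\big(\bigotimes_pV_{j_p}\big)\otimes\mathcal M$. The factor $\mathcal M$ holds all other degrees of freedom, and gauge rotations at the punctures act trivially on it. Spin zero means that there is no puncture. Vertices lying on $S$ with edges tangent to it are not treated here.

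For triples of operators, $X\cdot R=\sum_iX^i\otimes R^i$ and $R^2=\sum_i(R^i)^2$. An inequality between operators means that their difference is positive semidefinite. The $\sigma^i$ and $\tau^i$ are Pauli matrices, and entropies use the natural logarithm.
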